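# Penalizing deviations from additivity: exact rates in every dimension and a phase transition at dimension nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studer, Seifert and Gasser (2005) introduced a local linear estimator with a penalty $R$ on its nonadditive part. For additive regression functions in dimension $d\le4$, they showed that its distance to the smooth backfitting estimator is $O_P(1/(R\sqrt{nh^d}))$. We determine the exact order of this distance in every dimension. Their bound extends to $d\le9$ and is false for $d\ge10$. For $h\asymp n^{-1/5}$, the two estimators are asymptotically equivalent if and only if $R\gg\max(n^{(d-1)/10},n^{(d-5)/5})$. For $d\ge10$ and critical $R$, the penalized estimator is equivalent to smooth backfitting with a different, explicit kernel. We also obtain the optimal bound for nonadditive functions.

## 1. Setting and previous results

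Fix $d\ge2$ and $Q=[0,1]^d$. We observe $Y_i=m(X_i)+\varepsilon_i$, $i\le n$, and assume the following throughout.

* The $X_i$ are i.i.d. with a fixed density $f$, bounded away from $0$ and $\infty$ on $Q$. The $\varepsilon_i$ are i.i.d. and independent of the design, with a fixed law of mean $0$ and variance $\sigma^2\in(0,\infty)$.
* $K$ is a symmetric Lipschitz probability density on $\mathbb R$ that vanishes outside $[-1,1]$.
* The bandwidths satisfy $h_k\asymp h:=(h_1\cdots h_d)^{1/d}$, $h\to0$ and $nh^2\to\infty$.

There is no condition on $nh^d$. Put
$$\tau=\frac1{nh^d},\qquad \kappa=1+\tau,\qquad \eta=\frac1{\sqrt{nh}},\qquad \mathbf K(U)=\prod_kK(U_k).$$
For $y,x\in Q$ let
$$U=\big((y_k-x_k)/h_k\big)_{k\le d},\qquad z=(1,U)\in\mathbb R^{d+1},\qquad w(y,x)=\tau\,\nu(y)\mathbf K(U).$$
The boundary correction $\nu(y)\in[1,2^d]$ is chosen so that $\int_Qw(y,x)\,dx=1/n$. A subscript $i$ means that $y=X_i$.

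Let $\mathcal H=L^2(Q;\mathbb R^{d+1})$, with elements $r=(r^0,\dots,r^d)$. All $L^2$ norms are written $\|\cdot\|$. The subspace $\mathcal A$ consists of those $r$ for which $r^0$ is additive and each $r^k$, $k\ge1$, depends only on $x_k$. Let $P$ be the orthogonal projection onto $\mathcal A$.

The estimator $\hat r_R$ of Studer, Seifert and Gasser [1] minimizes
$$\sum_i\int_Q w_i\,(Y_i-z_i^\top r)^2\,dx+R\,\|(I-P)r\|^2\tag{1}$$
over $\mathcal H$. Its intercept $\hat r_R^0$ estimates $m$. The minimizer $\hat a$ over $\mathcal A$ is the smooth backfitting estimator of Mammen, Linton and Nielsen [2]. It has oracle accuracy, of order $n^{-2/5}$, when $m$ is additive and smooth and $h\asymp n^{-1/5}$. Write
$$D_R=\hat r_R-\hat a,\qquad S=\sum_iw_iz_iz_i^\top,\qquad L=\sum_iw_iz_iY_i .$$
Matrix-valued functions such as $S$ act on $\mathcal H$ by pointwise multiplication.

The two theorems of [1] assume $h\gtrsim n^{-1/5}$ and somewhat stronger regularity conditions than ours. Theorem 1 there gives
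$$\|D_R\|=O_P(\|S\|_{\rm op}/R).\tag{2}$$
Here $\|S\|_{\rm op}\gtrsim\kappa$, because $\int S_{00}=1$ and $\sup w_1\ge2^{-d}\tau$. Theorem 2 there gives, for additive $m\in C^2$, $d\le4$ and $h\lesssim n^{-1/(d+4)}$,
$$\|D_R\|=O_P\big(1/(R\sqrt{nh^d})\big).\tag{3}$$
For $d\ge5$ the authors remark, without proof, that $R$ must grow faster to give equivalence with $\hat a$.

Later work treats a different compromise between the additive and full models [3], and the geometry of $\hat a$ itself [4]. I know of no improvement of (2) or (3), and of no lower bound.

## 2. New results

We write $Z_n\gtrsim_Pc_n$ if $c_n/Z_n=O_P(1)$. We write $Z_n\asymp_Pc_n$ if in addition $Z_n=O_P(c_n)$. The relation $\gg$ means that the ratio tends to infinity.

Decompose $m=m_A+g$, where $m_A$ is the $L^2(f)$-projection of $m$ onto the additive functions. Then $E[g(X_i)\mid X_{ik}]=0$ for all $k$.

**Condition $(\delta,b)$.** The sequences $\delta$ and $b$ are bounded, $\sup|g|\le\delta$, and some deterministic $\bar a\in\mathcal A$ satisfies $|m_A(y)-z^\top\bar a(x)|\le b$ whenever $\max_k|U_k|\le1$.

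Here $m$ may depend on $n$. A fixed additive $m\in C^2$ has $\delta=0$ and $b=O(h^2)$, with $\bar a=(m,h_1\partial_1m,\dots,h_d\partial_dm)$.

**Theorem 1.** With probability tending to one, $\hat a$ and all $\hat r_R$, $R>0$, exist and are unique.

**(a)** Under Condition $(\delta,b)$,
$$\sup_{R\ge1}(R+\kappa)\|D_R\|+\sup_{R>0}R\|D_R\|=O_P\big(\sqrt\tau+\tau\eta+\kappa b+(1+\tau h)\delta\big).$$

**(b)** For every $m$ and every deterministic sequence $R\ge1$,
$$\|D_R^0\|\gtrsim_P\frac{\sqrt\tau+\tau\eta}{R+\kappa},\qquad \|((I-P)\hat r_R)^0\|\gtrsim_P\frac{\sqrt\tau}{R+\kappa}.$$

**(c)** For every fixed $m\in L^2$, $\ \sup_{R>0}R\|D_R\|=O_P(\kappa)$.

Part (c) contains (2). In the corollaries, $m$ is fixed and $R\ge1$ is a deterministic sequence.

**Corollary 2 (additive functions).** Let $m\in C^2$ be additive.

**(a)** If $d\le9$ and $n^{-1/5}\lesssim h\lesssim n^{-1/(d+4)}$, then
$$\|D_R\|\asymp_P\frac1{(R+\kappa)\sqrt{nh^d}}.$$

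Now let $h\asymp n^{-1/5}$ and $R_*=\max(n^{(d-1)/10},n^{(d-5)/5})$.

**(b)** In every dimension,
$$\|D_R\|\asymp_P n^{-2/5}\frac{R_*}{R+\kappa},$$
and the same holds for $\|D_R^0\|$. Hence $\|D_R\|=o_P(n^{-2/5})$ if and only if $R\gg R_*$. For $d\ge10$, the bound (3) is false whenever $R\gtrsim R_*$.

**(c)** For $d\le8$, we have $\|\hat r_R^0-m\|=O_P(n^{-2/5})$ if and only if $R\gtrsim R_*$. For $d\ge9$,
$$\sup_{R\ge1}\|\hat r_R^0-m\|=O_P(n^{-2/5}).$$

The conditions for $\|D_R\|=o_P(n^{-2/5})$ compare as follows.

| Dimension | Sufficient, from [1] | Necessary and sufficient |
|---|---|---|
| $2\le d\le4$ | $R\gg n^{(d-1)/10}$ | $R\gg n^{(d-1)/10}$ |
| $5\le d\le9$ | $R\gg n^{2/5}\Vert S\Vert_{\rm op}\gtrsim n^{(d-3)/5}$ | $R\gg n^{(d-1)/10}$ |
| $d\ge10$ | $R\gg n^{2/5}\Vert S\Vert_{\rm op}\gtrsim n^{(d-3)/5}$ | $R\gg n^{(d-5)/5}$ |

**Corollary 3 (nonadditive functions).** Let $m$ and $f$ be Lipschitz and $h\asymp n^{-1/5}$. Then
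$$\|D_R\|=O_P\!\left(\frac{\max(1,\;n^{(d-5)/10},\;n^{(d-6)/5})}{R+\kappa}\right).$$
For $d\le7$, this order is exact for every nonadditive $m$. For $d\ge8$, it is attained by $m(x)=\cos(2\pi x_1)\cos(2\pi x_2)$ with uniform design, the Epanechnikov kernel and any $R\gg\tau$.

This improves (2) by a power of $n$ for every $d\ge6$. The last result explains why (3) fails in high dimensions: the penalty changes the effective kernel.

**Theorem 4 (critical penalty).** Let $d\ge10$, $h\asymp n^{-1/5}$, and let $m\in C^2$ be additive. Let $R=\theta\tau$ with fixed $\theta>0$, and define
$$\Lambda(U)=\frac{\mathbf K(U)}{\theta+\mathbf K(U)(1+|U|^2)},\qquad K_\theta(t)=\frac{\int\Lambda(t,U_2,\dots,U_d)\,dU_2\cdots dU_d}{\int\Lambda}.$$
If $\hat a_\theta$ is the smooth backfitting estimator with kernel $K_\theta$, then $\|\hat r_R-\hat a_\theta\|=o_P(n^{-2/5})$.

The upper bounds in Theorem 1 are uniform in $R$, so they apply to any data-dependent penalty. The lower bounds concern deterministic penalties. We do not analyse particular selection rules such as AIC.

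The proofs are self-contained. They use the projection viewpoint of [2, 5], and the identities in Lemma 7(ii) are versions of those in [1, Section 4]. The main new step is to control $S$ only on $\mathcal A$. This remains possible when almost all smoothing windows are empty.

## 3. The design

Constants $c,C>0$ do not depend on $n$ or $R$. We may pass to subsequences, since an $O_P$ statement holds if every subsequence has a further subsequence along which it holds.

Let $B(y)=\{x\in Q:\max_k|U_k|\le1\}$ and $B_i=B(X_i)$. Call $y$ *interior* if $h_k\le y_k\le1-h_k$ for all $k$. In that case $\nu(y)=1$. For a function $\phi$ on $Q$, let $\phi_{[k]}$ and $\phi_{[kl]}$ be its marginals, obtained by integrating out all variables except $x_k$, or except $x_k,x_l$.

Let $e_0,\dots,e_d$ be the standard basis. Every $a\in\mathcal A$ is an orthogonal sum $a=\sum_ka_k(x_k)$, where $a_k$ takes values in the span of $e_0,e_k$. Therefore
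$$\|P\phi\|^2\le\sum_k\|\phi_{[k]}\|^2,\qquad \int_{B_i}|a|^2\le Ch^{d-1}\sum_k\int_{|t-X_{ik}|\le h_k}|a_k(t)|^2dt.\tag{4}$$
In particular, $\|P\phi\|^2\le Ch^{d-1}\|\phi\|^2$ if $\phi$ is supported in $B_i$. Since $\tau h^{d-1}=\eta^2$,
$$|\phi|\le C\tau1_{B_i}\quad\Longrightarrow\quad\|\phi\|^2\le C\tau/n,\quad\|P\phi\|^2\le C\eta^2/n.\tag{5}$$

**Lemma 5.** Let $\chi=\chi_n$ be a deterministic vector- or matrix-valued function with $|\chi(y,x)|\le C1_{B(y)}(x)$. Put $Z=\tau\sum_i\chi_i$. Then $|EZ|\le C$, and:

(i) $E\|(Z-EZ)_{[kl]}\|^2\le C/(nh^2)$ for $k\ne l$.

(ii) If $\chi$ is matrix-valued and $(C/h)$-Lipschitz in $x$, then $\|P(Z-EZ)P\|_{\rm op}=o_P(1)$.

(iii) If $\chi(y,x)=\chi^\circ(U)$ for interior $y$, and $\int\chi^\circ=0$, then $\|EZ\|\to0$.

*Proof.* The bound on $EZ$ is immediate.

(i) At a given point, each summand of $Z_{[kl]}$ is at most $C/(nh^2)$ and is nonzero with probability at most $Ch^2$.

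(ii) For $F=(Z-EZ)_{[k]}$, the same calculation gives $E\|F\|^2\le C/(nh)$ and $E\|F'\|^2\le C/(nh^3)$. Hence
$$E\sup|F|^2\le E\big(\|F\|^2+2\|F\|\|F'\|\big)\le C/(nh^2).$$
Expand $\langle a,(Z-EZ)a'\rangle$ in the components $a_k,a_l'$. This bound controls the terms with $k=l$, and (i) controls the others.

(iii) Outside a boundary strip of measure $O(h)$,
$$EZ(x)=\int\chi^\circ(U)\{f(x+(h_kU_k)_k)-f(x)\}\,dU.$$
Now use the continuity of translation in $L^2$. ∎

Define
$$N=\sum_i1_{B_i},\qquad N_i=\#\{j\ne i:B_j\cap B_i\neq\emptyset\},\qquad V_k(t)=\sum_iN_i1\{|X_{ik}-t|\le h_k\}.$$
Then $|S|\le C\tau N$, and $N\le1+N_i$ on $B_i$. The variable $V_k(t)$ counts overlaps of windows meeting the hyperplane $x_k=t$. Its scale is $q=nh/\tau$. For $h\asymp n^{-1/5}$ we have $q\asymp n^{(9-d)/5}$, which is the origin of the critical dimension.

**Lemma 6.** Uniformly in $t$, we have $EV_k(t)\le Cq$ and $EV_k(t)^2\le C(q+q^2)$. There are design events $\Omega_n$, with probability tending to one, on which $\#\{i:|X_{ik}-t|\le h_k\}\le Cnh$ for all $k,t$, and, for all $a\in\mathcal A$,
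$$\int N|a|^2\le\frac C\tau\|a\|^2,\qquad\int N(N-1)|a|^2\le C(\tau^{-2}+\tau^{-3/2})\|a\|^2,\tag{6}$$
$$c\|a\|^2\le\langle a,Sa\rangle\le C\|a\|^2,\qquad\|Sa\|\le C\tau\|Na\|\le C\sqrt\kappa\,\|a\|.\tag{7}$$

*Proof.* Let $I$ be an interval of length at most $4h_k$. Then $V=\sum_iN_i1\{X_{ik}\in I\}$ is a sum of indicators over ordered pairs. Each has mean at most $Ch^{d+1}$. Two that share exactly one index have a product with mean at most $Ch^{2d+1}$. Two with disjoint indices are independent. So
$$EV\le Cq,\qquad \operatorname{Var}V\le Cq(1+\tau^{-1}).$$
This gives the moment bounds, as $\tau^{-1}\le q$.

By Chebyshev's inequality, outside an event of probability $C/(nh)$,
$$V\le Cnh(\tau^{-1}+\tau^{-1/2})\quad\text{and}\quad\#\{i:X_{ik}\in I\}\le Cnh.$$
Choose $O(1/h)$ intervals $I$ such that every subinterval of $[0,1]$ of length at most $2h_k$ lies in one of them. The union bound costs $C/(nh^2)\to0$. Now (6) follows from (4), and the upper bounds in (7) follow from (6).

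For each $x$, the set $\{U(y,x):y\in Q\}$ contains an orthant of $[-1,1]^d$. The integral of $\mathbf Kzz^\top$ over each such orthant is positive definite. Hence $ES(x)\ge cI$, and Lemma 5(ii) gives the lower bound in (7). ∎

We work on $\Omega_n$ from now on. By (6) and Cauchy–Schwarz,
$$\kappa\|1_{N\ge1}a\|^2\le C\|a\|^2\ \ (a\in\mathcal A),\qquad\text{and}\qquad \|P\phi\|\le C\ \text{ if }|\phi|\le\tau N.\tag{8}$$

## 4. The normal equations

Put
$$\rho=L-S\hat a,\qquad a_R=P\hat r_R,\qquad u_R=PD_R=a_R-\hat a,\qquad v_R=(I-P)D_R=(I-P)\hat r_R,$$
$$\lambda=\frac\kappa{R+\kappa},\qquad H_R=(R+\kappa)(S+R)^{-1},\qquad J_R=(I-S/\kappa)H_R,\qquad T_R=PH_RS|_{\mathcal A}.$$
Note that $H_R=I+\lambda J_R$.

**Lemma 7.** On $\Omega_n$, the estimators exist and are unique, $P\rho=0$, and the following hold for all $R>0$.

(i) $\|v_R\|$ is nonincreasing in $R$, while $R\|v_R\|$ is nondecreasing and at most $\|\rho\|$. Also $\|D_R\|\le C\sqrt\kappa\|v_R\|$.

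(ii) $(R+\kappa)v_R=H_R(L-Sa_R)$, $\ T_Ra_R=PH_RL$, and $T_Ru_R=\lambda PJ_R\rho$.

(iii) $cI\le T_R\le CI$, $\ \|H_RSP\|_{\rm op}\le C\sqrt\kappa$, and $\|PJ_RSP\|_{\rm op}\le C$.

*Proof.* By (7), $T=PS|_{\mathcal A}$ is invertible. So $\hat a=T^{-1}PL$ and $P\rho=0$. Also
$$c\|Pr\|\le\|S^{1/2}r\|+\|S\|_{\rm op}^{1/2}\|(I-P)r\|,$$
so $S+R(I-P)$ is invertible. The normal equation for (1) becomes
$$SD_R+Rv_R=\rho.\tag{9}$$

(i) Applying $P$ to (9) gives $u_R=-T^{-1}PSv_R$. Thus $\|u_R\|\le C\sqrt\kappa\|v_R\|$ by (7). Substituting back gives $v_R=(\Sigma+R)^{-1}\rho$, where $\Sigma=S-ST^{-1}PS$. This operator is nonnegative, because $\langle r,\Sigma r\rangle=\min_{a\in\mathcal A}\|S^{1/2}(r-a)\|^2$. The spectral theorem gives the remaining claims.

(ii) Equation (9) says that $(S+R)v_R=L-Sa_R=\rho-Su_R$. Multiply by $H_R$, apply $P$, and use $Pv_R=P\rho=0$.

(iii) We have $H_RS=R(S+R)^{-1}S+\kappa(S+R)^{-1}S$. Therefore
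$$0\le H_RS\le S+\kappa1_{N\ge1},\qquad |H_RSa|\le|Sa|+\kappa1_{N\ge1}|a|.$$
With (7) and (8), this bounds $T_R$ and $H_RSP$ from above. Next, $J_RS=H_RS-H_RS^2/\kappa$ and $0\le H_RS^2/\kappa\le S^2/\kappa+S$. This bounds $PJ_RSP$.

Finally, by Cauchy–Schwarz and (7),
$$c\|a\|^4\le\langle a,Sa\rangle^2\le\langle a,H_RSa\rangle\,\frac{\|Sa\|^2+R\langle a,Sa\rangle}{R+\kappa}\le C\langle a,T_Ra\rangle\|a\|^2.\qquad∎$$

## 5. Upper bounds

Assume Condition $(\delta,b)$. Write
$$\tilde Y_i(x)=Y_i-z_i^\top\bar a(x)=\zeta_i+\beta_i(x),\qquad\zeta_i=\varepsilon_i+g(X_i),\qquad\xi=\sum_iw_iz_i\tilde Y_i .$$
Then $|\beta_i|\le b$ on $B_i$, $\ \hat a-\bar a=T^{-1}P\xi$, and $\rho=\xi-S(\hat a-\bar a)$.

Because $w$ is a normalized product kernel, $P(w_iz_i)$ is a sum of terms that each depend on at most one coordinate of $X_i$. So the independent elements $\zeta_iP(w_iz_i)$ have mean zero. By (5) and (8),
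$$\|\hat a-\bar a\|\le C\|P\xi\|=O_P(\eta+b).\tag{10}$$
By (5) and (7), $\|\xi\|=O_P(\sqrt\tau+\sqrt\kappa(\delta+b))$. As $\delta,b,\eta$ are bounded,
$$\|\rho\|=O_P(\sqrt\tau+\delta+b).\tag{11}$$
If $\tau\le1$, Theorem 1(a) follows from (11) and Lemma 7(i). We therefore assume $\tau\ge1$.

### 5.1 The nonadditive part

Evaluate (1), with $R=1$, at $r=\bar a+e_0\sum_i\tilde Y_i1_{B_i\cap\{N=1\}}$. The residuals vanish where $N=1$. Hence
$$\|v_1\|^2\le C\sum_i(1+\varepsilon_i^2)(h^d+N_i/n).$$
The right side has expectation $O(1/\tau)$. By Lemma 7(i),
$$\sup_{R\ge1}(R+\kappa)\|v_R\|+\sup_{R\le1}R\|D_R\|\le\|\rho\|+C\kappa\|v_1\|=O_P(\sqrt\tau).\tag{12}$$

### 5.2 The additive part

Put $s=w|z|^2\le C\tau$ and
$$\tilde w_R=\frac{(R+\kappa)w}{R+s},\qquad\psi_R=\Big(1-\frac s\kappa\Big)\frac{\tilde w_R}\tau,\qquad\mu_R=h^{-d}E[g(X_1)\psi_{R,1}z_1].$$
Since $(R+\kappa)s/(R+s)\le\max(s,\kappa)$, both $\tilde w_R/\tau$ and $|\psi_R|$ are at most $C1_{B(y)}$.

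On $B_i\cap\{N=1\}$, the vector $z_i$ is an eigenvector of $S$ with eigenvalue $s_i$. On that set, therefore,
$$H_Rw_iz_i=\tilde w_{R,i}z_i,\qquad J_Rw_iz_i=\tau\psi_{R,i}z_i.\tag{13}$$

**Lemma 8.** If $\tau\ge1$, then
$$\sup_{R\ge1}\|PJ_R\rho-P\mu_R\|=O_P(\eta+b+\tau^{-1/2}),\qquad\sup_{R\ge1}\|P\mu_R\|\le Ch\delta.$$

*Proof.* By (10) and Lemma 7(iii), we may replace $\rho$ by $\xi$.

*Step 1: overlapping windows.* Let $\Xi_R=\tau\sum_i\psi_{R,i}z_i\tilde Y_i$. By (13), it equals $J_R\xi$ on $\{N\le1\}$. Cauchy–Schwarz and $S(S+R)^{-2}\le1/(4R)$ give
$$|(S+R)^{-1}\xi|^2\le\frac1{4R}\sum_iw_i\tilde Y_i^2.$$
Also $|H_R\xi|\le|\xi|+\kappa|(S+R)^{-1}\xi|$ and $|H_RS\xi|/\kappa\le CN|\xi|$. On $B_i\cap\{N\ge2\}$ we have $N\le2N_i$. So, on $\{N\ge2\}$,
$$|H_R\xi|+|J_R\xi|+|\Xi_R|\le C\big(1+\sqrt{\tau/R}\big)G,\qquad G=\tau\sum_iN_i(1+|\varepsilon_i|)1_{B_i}.\tag{14}$$
Conditioning on the design shows that $EG_{[k]}(t)^2\le C\eta^4EV_k(t)^2$. Lemma 6 now gives
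$$\|G_{[k]}\|=O_P(\tau^{-1}+\eta\tau^{-1/2}).\tag{15}$$
By (4), $\sup_{R\ge1}\|P(J_R\xi-\Xi_R)\|=O_P(\tau^{-1/2}+\eta)$.

By (8), the terms $\beta_i$ contribute at most $Cb$ to $\|P\Xi_R\|$. What remains is $\sum_iF_i(R)$, where $F_i(R)=\tau\zeta_iP(\psi_{R,i}z_i)$. Its mean is $P\mu_R$.

*Step 2: the mean.* The marginal $(\psi_Rz)(y,\cdot)_{[k]}(t)$ is bounded by $Ch^{d-1}1\{|y_k-t|\le h_k\}$. If $h_l\le y_l\le1-h_l$ for all $l\ne k$, it equals a function of $(y_k,t)$ alone. That function is orthogonal to $g$ in $L^2(f)$. The remaining $y$ with $|y_k-t|\le h_k$ have probability $O(h^2)$. Hence
$$|(\mu_R)_{[k]}|\le Ch^{-d}\,\delta\, h^{d-1}h^2=Ch\delta.$$

*Step 3: fluctuations, uniformly in $R$.* The function
$$\Phi(R)=\int\frac{\tau\mathbf K(U)}{R+\tau\mathbf K(U)}\,dU$$
is a decreasing bijection from $[1,\infty)$ onto $(0,\Phi(1)]$, and $\Phi(1)\le2^d$. We have
$$\frac{(R+\kappa)s}{R+s}=s+(\kappa-s)\frac s{R+s},\qquad \frac s{R+s}-\frac s{R'+s}=\frac{s(R'-R)}{(R+s)(R'+s)}.$$
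As $\tau\mathbf K\le s\le C\tau\mathbf K$, it follows that
$$|\psi_R-\psi_{R'}|\le C\left|\frac{\tau\mathbf K}{R+\tau\mathbf K}-\frac{\tau\mathbf K}{R'+\tau\mathbf K}\right|.$$
The last difference has constant sign and modulus at most one. Thus $\|\psi_{R,i}-\psi_{R',i}\|^2\le Ch^d|\Phi(R)-\Phi(R')|$. By (4) and (5),
$$\|F_i(R)\|^2\le C\zeta_i^2\frac{\eta^2}n,\qquad\|F_i(R)-F_i(R')\|^2\le C\zeta_i^2\frac{\eta^2}n|\Phi(R)-\Phi(R')|.$$

We finish by standard symmetrization and chaining (see [6, Sections 2.2–2.3]). For independent random signs $\pi_i$,
$$E\sup_R\Big\|\sum_i(F_i(R)-EF_i(R))\Big\|\le2E\sup_R\Big\|\sum_i\pi_iF_i(R)\Big\|.$$
In a Hilbert space, $E\|\sum_i\pi_i\phi_i\|^4\le3(\sum_i\|\phi_i\|^2)^2$. Condition on the data and subdivide the range of $\Phi$ dyadically. Level $j$ has at most $2^j$ increments, each with $L^4$ norm at most $C2^{-j/2}\eta(n^{-1}\sum\zeta_i^2)^{1/2}$. Taking their maximum costs a factor $2^{j/4}$. Summing over $j$ and using continuity in $R$ bounds the expected supremum by $C\eta$. ∎

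**Proof of Theorem 1(a).** By Lemmas 7 and 8,
$$\sup_{R\ge1}(R+\kappa)\|u_R\|\le C\kappa\sup_{R\ge1}\|PJ_R\rho\|=O_P\big(\sqrt\tau+\tau(\eta+b+h\delta)\big).$$
Combine this with (12). ∎

**Proof of Theorem 1(c).** Here $\tau$ is arbitrary. We have $\|L\|^2\le C\tau^2h^d\sum_i(1+N_i)Y_i^2$, which has expectation $O(\kappa)$. From $\langle\hat a,S\hat a\rangle=\langle\hat a,L\rangle$, Cauchy–Schwarz and (7), we get $\|\hat a\|^2\le Cn^{-1}\sum Y_i^2$. So $\|\rho\|=O_P(\sqrt\kappa)$, and Lemma 7(i) applies. ∎

## 6. Lower bounds

**Lemma 9.** Let $M$ be a linear map from $\mathbb R^n$ to a Hilbert space, and let $\phi$ be an element of that space. Suppose both depend only on the design, and $\|M\|_{\rm op}/\|M\|_{\rm HS}=o_P(1)$, where HS denotes the Hilbert–Schmidt norm. Then $\|\phi+M\varepsilon\|\ge\frac\sigma2\|M\|_{\rm HS}$ with probability tending to one.

*Proof.* Condition on the design and normalize so that $\|M\|_{\rm HS}=1$. Put $\Gamma=M^*M$. The weights $\Gamma_{ii}$ sum to one and are at most $\|M\|_{\rm op}^2$. Truncating $\varepsilon_i^2$ at $1/\|M\|_{\rm op}$ shows that $\sum\Gamma_{ii}\varepsilon_i^2\to\sigma^2$ in probability. The off-diagonal part of $\varepsilon^\top\Gamma\varepsilon$ has variance at most $2\sigma^4\|M\|_{\rm op}^2$. So $\|M\varepsilon\|\to\sigma$ in probability.

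The component of $M\varepsilon$ along $\phi$ has second moment at most $\sigma^2\|M\|_{\rm op}^2$. Projecting onto $\phi^\perp$ proves the claim. ∎

All our estimators are linear in $Y$. Each is the sum of a design-measurable part and a *noise part*, which is computed with $m=0$ and marked by a superscript $\varepsilon$. Section 5 applies to the noise parts with $\delta=b=0$. In particular, for $\tau\ge1$,
$$\|\hat a^\varepsilon\|=O_P(\eta),\qquad\|u_R^\varepsilon\|=O_P\big(\lambda(\eta+\tau^{-1/2})\big).\tag{16}$$

Since $\|D_R^0\|^2=\|u_R^0\|^2+\|v_R^0\|^2$ and $\tau\eta=\sqrt{\tau/q}$, Theorem 1(b) follows from the next two bounds.

### 6.1 The bound $(R+\kappa)\|v_R^0\|\gtrsim_P\sqrt\tau$

We may assume that either $\tau$ is bounded or $\tau\to\infty$.

First we show that $\|a_R^\varepsilon\|=o_P(\sqrt{\tau/\kappa})$. If $\tau\to\infty$, this follows from (16). If $\tau$ is bounded, then $|H_R|\le C$. So Lemma 7 and (5) give $\|a_R^\varepsilon\|\le C\|PH_RL^\varepsilon\|=O_P(\eta)$, and $\eta=o(\sqrt\tau)$. By Lemma 7,
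$$(R+\kappa)v_R^\varepsilon=H_RL^\varepsilon+o_P(\sqrt\tau).\tag{17}$$

Let $\mathcal E=\{1\le N\le n_0\}$. We take $n_0=C_0/\tau$, with $C_0$ large, if $\tau$ is bounded, and $n_0=1$ if $\tau\to\infty$. By (6), $\int_{N>n_0}S_{00}$ is at most $C\kappa/C_0$ in the first case and $C\tau^{-1/2}$ in the second. So $\int_{\mathcal E}S_{00}\ge1/2$.

On $\mathcal E$ we have $|S|\le C\kappa$, and hence $H_RS\ge cS$. We also have $|H_Rw_iz_i|\le C\tau$ there, using (13) in the second case. Define
$$M\varepsilon=1_{\mathcal E}\sum_i\varepsilon_i\,e_0^\top H_Rw_iz_i.$$
At each point at most $n_0$ terms are nonzero, so $\|M\|_{\rm op}^2\le C\tau^2n_0h^d=o(\tau)$. Since $\sum_iw_iz_i=Se_0$, two applications of Cauchy–Schwarz give
$$\|M\|_{\rm HS}^2\ge\int_{\mathcal E}\frac{(e_0^\top H_RSe_0)^2}N\ge c\int_{\mathcal E}\frac{S_{00}^2}N\ge c\,\frac{(\int_{\mathcal E}S_{00})^2}{\int N}\ge c\tau.$$
Lemma 9 and (17) prove the bound.

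### 6.2 The bound $\|u_R^0\|\gtrsim_P\lambda\eta$ when $q\to0$

Here $\tau\to\infty$. For interior $y$, write $\psi_R=\psi^\circ(U)$. Put
$$\gamma=\int\psi^\circ,\qquad\chi=\psi_R-\gamma w/\tau.$$
Then $\chi$ is bounded. Its interior form $\chi^\circ=\psi^\circ-\gamma\mathbf K$ has integral zero and is even in each coordinate.

*Step 1: the first marginal $\bar\chi$ of $\chi^\circ$ satisfies $\int\bar\chi^2\ge c$.* Let
$$j(s)=\Big(1-\frac s\kappa\Big)\frac{R+\kappa}{R+s},\qquad U'=(U_2,\dots,U_d),\qquad k(U')=\prod_{l\ge2}K(U_l).$$
Then $\bar\chi(t)=K(t)(p(t)-\gamma)$, where
$$p(t)=\int k(U')\,j\big(\tau K(t)k(U')(1+t^2+|U'|^2)\big)\,dU'.$$
As $K$ is continuous and compactly supported, there are fixed intervals $I_1,I_2$, on which $K$ is bounded away from zero, with $\inf_{I_2}K\ge4\sup_{I_1}K$. For $t_1\in I_1$ and $t_2\in I_2$, the corresponding arguments of $j$ satisfy $2s_1\le s_2\le C\tau$. Therefore
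$$j(s_1)-j(s_2)=\frac{(R+\kappa)^2(s_2-s_1)}{\kappa(R+s_1)(R+s_2)}\ge c\,k(U').$$
So $p(t_1)-p(t_2)\ge c$, uniformly in $R$. It follows that $|p-\gamma|\ge c/2$ throughout one of the two intervals, which proves Step 1.

*Step 2: hyperplanes without overlaps.* Since $P\rho=0$, Lemma 7(ii) gives $T_Ru_R=\lambda P(J_R-\gamma)\rho$. Take the first marginal of the intercept on both sides; $P$ preserves this marginal. If $V_1(t)=0$, then $N\le1$ on the hyperplane $x_1=t$. For such $t$, (13) gives exactly
$$(Wu_R^0)_{[1]}+(\tilde Z^\top u_R)_{[1]}=\lambda\Big\{\tau\sum_iY_i(\chi_i)_{[1]}-(Z^\top\hat a)_{[1]}\Big\},\tag{18}$$
where
$$W=\sum_i\tilde w_{R,i},\qquad \tilde Z=\sum_i\tilde w_{R,i}\,(0,U(X_i,\cdot)),\qquad Z=\tau\sum_i\chi_iz_i.$$

By evenness, Lemma 5(i) and (iii) apply to both $Z$ and $\tilde Z$. Thus
$$\omega(t)^2=\sum_{l\ge2}\int\big(|Z_{[1l]}(t,t')|^2+|\tilde Z_{[1l]}(t,t')|^2\big)dt'$$
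satisfies $E\int\omega^2\to0$. Also $EV_1(t)\le Cq\to0$. By Markov's inequality, there is a deterministic $\omega_n\to0$ such that the design-measurable set
$$\mathcal T=\{t\in[0,1]:V_1(t)=0,\ \omega(t)\le\omega_n\}$$
has measure $1-o_P(1)$.

For $a\in\mathcal A$,
$$|(Z^\top a)_{[1]}(t)|\le C\omega(t)(|a_1(t)|+\|a\|),$$
and likewise for $\tilde Z$. As $\tau^{-1/2}=o(\eta)$, (16) and (18) now give
$$\lambda^{-1}1_{\mathcal T}(Wu_R^0)_{[1]}=\phi+M\varepsilon+o_P(\eta),\qquad M\varepsilon=1_{\mathcal T}\,\tau\sum_i\varepsilon_i(\chi_i)_{[1]},\tag{19}$$
with $\phi$ design-measurable.

*Step 3: conclusion.* We have $|\tau(\chi_i)_{[1]}(t)|\le C\eta^21\{|X_{ik}-t|\le h_k\}$ with $k=1$, and at most $Cnh$ of these terms are nonzero at any $t$. Hence $\|M\|_{\rm op}^2\le C/n=o(\eta^2)$.

For interior $X_i$,
$$\tau(\chi_i)_{[1]}(t)=(nh_1)^{-1}\bar\chi((X_{i1}-t)/h_1).$$
With probability tending to one, at least $n/2$ design points are interior. Step 1 then gives
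$$\|M\|_{\rm HS}^2\ge c\eta^2-C\eta^2\,|[0,1]\setminus\mathcal T|=(c-o_P(1))\eta^2.$$
By Lemma 9, the norm of (19) is $\gtrsim_P\eta$. On the other hand, $W\le C\tau N$, so (6) gives $\|(Wu_R^0)_{[1]}\|\le C\|u_R^0\|$. This completes the proof of Theorem 1. ∎

## 7. Proofs of the corollaries

**Corollary 2.** We have $\delta=0$ and $b=O(h^2)$.

In (a), $\eta\lesssim h^2\lesssim\sqrt\tau$. Since $d\le9$, also $\tau h^4\le1/(nh^5)\lesssim1$. So $\tau\eta+\kappa h^2\lesssim\sqrt\tau$, and the bounds of Theorem 1 match.

In (b), $\tau\asymp n^{(d-5)/5}$ and $\eta\asymp h^2\asymp n^{-2/5}$. Hence
$$\sqrt\tau+\tau\eta+\kappa h^2\asymp\sqrt\tau+\tau\eta\asymp n^{-2/5}R_*.$$
The equivalence criterion follows because $\kappa\lesssim R_*$. If $d\ge10$ and $R\gtrsim R_*$, then $R\sqrt{nh^d}\,\|D_R\|\asymp_Pn^{(d-9)/10}$, which contradicts (3).

In (c), the upper bounds follow from (10) and Theorem 1(a), using $R_*\asymp\kappa$ for $d\ge9$. For $d\le8$ we have $\kappa=o(R_*)$, and necessity follows from
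$$\|\hat r_R^0-m\|\ge\|v_R^0\|\gtrsim_Pn^{-2/5}R_*/(R+\kappa).\qquad∎$$

**Corollary 3.** Write $m_A=\sum_km_k(x_k)$ with $m_k\in L^2$. The projection equations read
$$m_k=\Big(f\cdot\big(m-\textstyle\sum_{l\ne k}m_l\big)\Big)_{[k]}\Big/f_{[k]}.$$
So every $m_k$, and hence $g$, is Lipschitz. Taking $\bar a=m_Ae_0$ gives $b=O(h)$ and $\delta=O(1)$. The rate in Theorem 1(a) becomes $1+\sqrt\tau+\tau h$, as claimed.

*The case $d\le7$.* Here $\tau h\lesssim\sqrt\tau$. By Theorem 1(b), it suffices to prove $(R+\kappa)\|D_R\|\gtrsim_P1$. By (8) and (10),
$$\langle\rho,ge_0\rangle=n^{-1}\sum_i\zeta_ig(X_i)+o_P(1)=Eg(X_1)^2+o_P(1),$$
and $Eg(X_1)^2>0$. By (9) and (7), the left side is at most $C(\sqrt\kappa+R)\|D_R\|$.

*The case $d\ge8$.* In the stated example, $g=m$, $b=0$ and $\eta+\tau^{-1/2}=o(h)$. By Lemmas 7 and 8, it suffices to prove $\|(\mu_R^0)_{[1]}\|\ge ch$. As $R\gg\tau\to\infty$, uniformly on the window,
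$$\psi_R=\nu\mathbf K-\nu^2\mathbf K^2|z|^2+o(1).$$

Fix $t\in[2h_1,1-2h_1]$ and consider
$$(\mu_R^0)_{[1]}(t)=h^{-d}\int_Q g(y)\,\psi_R(y,\cdot)_{[1]}(t)\,dy.$$
Since $\int g\,dy_2=0$, we may subtract from the last factor its value at $y_2=1/2$. The difference vanishes unless $|y_1-t|\le h_1$ and $y_2$ is within $h_2$ of $\{0,1\}$. There $g(y)=\cos(2\pi t)+O(h)$. Points with a further coordinate near the boundary contribute $O(h^2)$. Hence, uniformly in $t$,
$$(\mu_R^0)_{[1]}(t)=-2h_2\cos(2\pi t)\int_0^1\{\Psi(s)-\Psi(1)\}\,ds+o(h),$$
where
$$\Psi(s)=\frac{\int_{-1}^sK(u)^2(c_1+c_2u^2)\,du}{(\int_{-1}^sK)^2}.$$
The constants $c_1>c_2>0$ come from integrating out the other coordinates.

For the Epanechnikov kernel, $K(u)(c_1+c_2u^2)$ decreases in $|u|$. So for $s\in[0,1)$, its $K$-weighted average over $[-1,s]$ is at least its average $\Psi(1)$ over $[-1,1]$. Dividing by $\int_{-1}^sK<1$ gives $\Psi(s)>\Psi(1)$. The integral above is therefore positive. ∎

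## 8. Proof of Theorem 4

The kernel $K_\theta$ satisfies our assumptions. A superscript $\theta$ marks objects built from it. Put $\alpha=\hat a_\theta-\bar a$, so that $\|\alpha\|=O_P(\eta)$ by (10).

Since $d\ge10$, we have $\tau^{-1/2}=o(\eta)$, and (12) gives $\|v_R\|=o_P(\eta)$. By Lemma 7, it remains to show that
$$T_R(a_R-\hat a_\theta)=PH_R(\xi-S\alpha)=o_P(\eta).$$

Replace $H_Rw_iz_i$ by $\tilde w_{R,i}z_i$ in this expression. By (13), nothing changes on $\{N\le1\}$. The error in the $\xi$ term is $o_P(\eta)$, by (14) and (15). The error in the matrix $H_RS$ is at most $C\tau N(N-1)$, so by (6) it contributes $O(\tau^{-1/2}\|\alpha\|)$.

Next subtract $\ell=(\theta+\kappa/\tau)\int\Lambda$ times the normal equation
$$P\sum_iw_i^\theta z_i(\tilde Y_i-z_i^\top\alpha)=0.$$
We are left with
$$\tau P\sum_i\chi_iz_i(\varepsilon_i+\beta_i-z_i^\top\alpha),\qquad\chi=(\tilde w_R-\ell w^\theta)/\tau.\tag{20}$$
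This $\chi$ is bounded and $(C/h)$-Lipschitz in $x$. Its interior form is
$$\chi^\circ(U)=\ell\Big(\frac{\Lambda(U)}{\int\Lambda}-\prod_kK_\theta(U_k)\Big).$$
It is even in each coordinate, and all its one-dimensional marginals vanish. In particular $\int\chi^\circ zz^\top=0$ and $\int\chi^\circ zU_l^2=0$. We bound the three terms of (20) in turn.

*The noise term.* For interior $X_i$ we have $P(\chi_iz_i)=0$. The expected number of other points is $O(nh)$. By (5), this term is $O_P(\sqrt h\,\eta)$.

*The bias term.* Write $m=\sum_lm_l(x_l)$. Uniformly on $B_i$,
$$\beta_i(x)=\tfrac12\sum_lh_l^2U_{il}^2\,m_l''(x_l)+o(h^2).$$
The remainder contributes $o(h^2)$, by (8). By Lemma 5(i) and (iii), all bivariate marginals of $\tau\sum_i\chi_iz_iU_{il}^2$ are $o_P(1)$ in $L^2$. By (4), the whole term is $o_P(h^2)=o_P(\eta)$.

*The last term.* This is $-PZ\alpha$, with $Z=\tau\sum_i\chi_iz_iz_i^\top$. Let $\alpha^*\in\mathcal A$ solve $P(ES^\theta)\alpha^*=P\xi^\theta$. By Lemma 5(ii), $\|\alpha-\alpha^*\|=o_P(\eta)$ and
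$$PZ\alpha=P(EZ)\alpha^*+o_P(\eta).$$

The $k$th marginals of $(ES^\theta)\alpha^*$ and $\xi^\theta$ agree in components $0$ and $k$. Take their inner product with $\alpha_k^*(t)$ and use $cI\le ES^\theta\le CI$. This gives
$$|\alpha_k^*(t)|\le C\big(|\xi^\theta_{[k]}(t)|+\|\alpha^*\|\big).$$
Uniformly in $t$, the noise part of $\xi_{[k]}^\theta(t)$ has second moment $O(\eta^2)$, and its bias part has second moment $O(h^4)$. Also $\|\alpha^*\|\le C\|P\xi^\theta\|$. Therefore $E|\alpha^*(x)|^2\le C\eta^2$ for almost every $x$. By Lemma 5(iii),
$$E\|(EZ)\alpha^*\|^2\le C\eta^2\|EZ\|^2=o(\eta^2).$$

All three terms are $o_P(\eta)=o_P(n^{-2/5})$. ∎
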